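\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introorder}{Theorem \ref{thm:order}}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lift}[1]{\widetilde{#1}}

\title{Cusp orders and branchings from veering ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hall proved that a veering triangulation of a three-manifold forces each of its essential ideal triangulations to be branchable. We give a short combinatorial proof that does not use loom spaces. The required total order on the cusps is built in the two-skeleton of the veering triangulation, using the ladders in its vertex links and the Euler characteristic of a disk.
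\end{abstract}

\maketitle

\section{Introduction}

Veering triangulations give finite descriptions of pseudo-Anosov flows, and it is difficult to certify that a cusped hyperbolic three-manifold $M$ has none. Hall \cite{Hall} recently found an obstruction that can be tested on a single ideal triangulation. Call an ideal triangulation \emph{branchable} if its dual spine can be given the structure of a branched surface.

\begin{intromain}[Hall]
If $M$ has a veering triangulation, then all essential ideal triangulations of $M$ are branchable.
\end{intromain}

The earlier obstructions, due to Schmalian and to Schleimer--Segerman, had ruled out few manifolds; see \cite[\S 1]{Hall}. With Theorem~\ref{thm:main}, Hall rules out 165,065 census manifolds and an infinite family. Our purpose is to give a short proof of the theorem. We do not revisit those applications.

As in \cite{Hall}, the branchings come from an order on the cusps of the universal cover $\lift M$.

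\begin{introorder}[Hall]
If $M$ has a veering triangulation, then the cusps of $\lift M$ have a total order that each element of $\pi_1(M)$ either preserves or reverses.
\end{introorder}

For an edge-orientable veering triangulation, we also recover that the order is invariant and can be chosen compatible with either veering branched surface (Corollary~\ref{cor:orientable}).

Hall's proof, the only one we know of, takes place in the loom space of the triangulation. It relies on the construction of that space \cite{FSS} and on its theory of geodesics and hulls \cite{SSloom}. One case analysis shows that any three cusps have a median. A second establishes an identity for a signed count along geodesics, which gives transitivity.

We work instead with edge paths in the lifted triangulation. Each path has a signed count, its \emph{rise}, and we put $p<q$ if \emph{some} path from $p$ to $q$ has positive rise. Transitivity is then immediate, and there is no independence of the path to check. Two things remain. The relation is irreflexive by Euler's formula, applied to a smallest disk spanning a loop. It is total because any path can be pulled tight. Both arguments use only the local structure of the vertex links. The outside results we need are the incompressibility of $\partial M$ and van Kampen's lemma.

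Several ingredients are borrowed. The rise has the form of the rise index with which Dicks--\v{S}uni\'c order the vertices of a tree \cite{DS}. Our signs are modelled on Hall's twisted turning number, including the twist that handles triangulations that are not edge-orientable. Related counts on leaf spaces appear in \cite{Zhao,CL}. The ladders are due to Futer--Gu\'eritaud \cite[\S 2]{FG}, and our drawings of tetrahedra come from the Agol--Gu\'eritaud construction \cite{Gue}. The count on a disk is a discrete index argument in the style of Novikov; see \cite{SSloops} for another such argument in taut triangulations. A different source of cusp orders is given by Hang \cite[Proposition 2.2]{Hang}, who starts from a suitable action of a knot group on the line.

\medskip
\textbf{Outline.}
Section~\ref{sec:background} gives the definitions and passes from orders to branchings. In Section~\ref{sec:ladders} we describe the ladders and use them to tighten paths. In Section~\ref{sec:order} we bound the rise of a closed path and deduce the theorems.

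\section{Triangulations, branchings and orders}\label{sec:background}

We fix terminology, and then reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:order}.

\subsection{Triangulations}
Throughout, $M$ is a compact, connected, oriented three-manifold whose boundary consists of tori. A \emph{veering triangulation} \cite{Agol,HRST} is an ideal triangulation of $M$ with the following extra structure.
\begin{itemize}
\item Each tetrahedron has two \emph{top} faces, meeting in its \emph{top edge}, and two \emph{bottom} faces, meeting in its \emph{bottom edge}. These two edges have dihedral angle $\pi$. The other four are \emph{equatorial} and have dihedral angle $0$.
\item Top faces are glued to bottom faces, and the dihedral angles at each edge add up to $2\pi$. Thus each edge occurs exactly once as a top edge and exactly once as a bottom edge.
\item Each edge is red or blue. At each vertex of a tetrahedron, seen from outside, the $\pi$-edge is followed counterclockwise by a blue edge and then a red edge.
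\end{itemize}
A manifold with a veering triangulation has a finite-volume hyperbolic interior, by \cite[Theorem 1.5]{HRST} and \cite[Corollary 4.6]{Lac}. We use only the consequence that $\partial M$ is incompressible, so that the components of $\partial\lift M$ are planes. These components are the \emph{cusps}, and $\Delta$ denotes the set of them.

An ideal triangulation $\T$ of $M$ is \emph{essential} if none of its truncated edges is homotopic into $\partial M$ relative to its endpoints. Equivalently, each edge of the lift $\lift\T$ joins two distinct cusps.

\subsection{Branchings}
A \emph{branching} of $\T$ smooths the dual spine of each tetrahedron to a triple point of a branched surface, compatibly across the faces. The passage from vertex orders to branchings is standard; compare \cite[\S 7]{Dun} and \cite[\S 2]{Hall}.

\begin{lemma}\label{lem:branch}
Let $<$ be a total order on $\Delta$ that each element of $\pi_1(M)$ preserves or reverses. Then every essential ideal triangulation $\T$ of $M$ has a branching. If $<$ is invariant, the branching is coorientable.
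\end{lemma}

\begin{proof}
A triple point is modelled on the plane $z=0$, with one sheet peeling off upwards over $x>0$ and another peeling off downwards under $y>0$. Its four complementary regions are ordered from lowest to highest. Three of them meet along each branch arc, and the pinched one is the middle of the three. The symmetry $(x,y,z)\mapsto(y,x,-z)$ reverses the order.

The regions complementary to the dual spine of a tetrahedron correspond to its vertices. So an order on the vertices, up to reversal, determines a smoothing. The smoothing at a face depends only on which vertex of that face is in the middle.

Each tetrahedron of $\lift\T$ has four distinct cusps as vertices, so $<$ smooths it. These smoothings agree across faces and are $\pi_1(M)$-invariant, so they descend to $\T$. If $<$ is invariant, coorient each sector towards the greater end of its dual edge.
\end{proof}

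\section{Ladders and tight paths}\label{sec:ladders}

In this section we measure angles between edges in quarter-turns. We then join any two cusps by an edge path that has no sharp angles.

Fix a veering triangulation $\V$ of $M$. Let $K$ be its lift to $\lift M$, with the ideal vertices filled in. The vertex set of $K$ is $\Delta$. Since $K$ is obtained from $\lift M$ by coning off each boundary component, it is simply connected.

\subsection{Directions}
An \emph{arrow} is an oriented edge of $K$. It is \emph{at} its initial vertex, and the reverse of an arrow $a$ is written $\bar a$. A \emph{corner} of a face lies between two arrows $a$ and $b$ at the same vertex. We write it $a\to b$ if it runs counterclockwise from $a$ to $b$ when seen from above. Its \emph{angle} $\angle(a,b)$ is $0$ if $a$ and $b$ have the same colour, and $1$ otherwise.

\begin{lemma}\label{lem:directions}
The corners of each face have angles $0,1,1$. There is a function $\theta$ from arrows to $\Z/4$, odd exactly on the red arrows, such that
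\begin{equation}\label{eq:theta}
\theta(\bar a)=\theta(a)+2 \qquad\text{and}\qquad \theta(b)=\theta(a)+\angle(a,b)
\end{equation}
for all arrows $a$ and corners $a\to b$. The only other such function is $\theta+2$.
\end{lemma}

\begin{proof}
View a tetrahedron from above, and draw it in the plane with vertices
\[
E=(2,\pm1),\qquad W=-E,\qquad N=(\pm1,2),\qquad S=-N,
\]
where $WE$ is the bottom edge and $SN$ is the top edge. See Figure~\ref{fig}. The colouring rule says that an equatorial edge is red exactly when its slope is positive. Choose the two signs so that the same holds for $WE$ and $SN$. There are two such drawings, and they differ by a half-turn. Number the southeast, northeast, northwest and southwest quadrants $0,1,2,3$, and let $\theta(a)$ be the quadrant into which $a$ points.

Each face has two equatorial edges of different colours, so its angles are $0,1,1$. Count the coordinate directions swept out by each of its corners. Each count has the parity of the corresponding angle. The three counts add up to $2$, since the Euclidean angles fit together into a half-turn. So each count equals the angle, and \eqref{eq:theta} holds in the drawing.

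By \eqref{eq:theta}, the value of $\theta$ on one arrow of a face determines its values on the rest. So a drawing of one tetrahedron selects a drawing of each neighbour, namely the one with the same $\theta$ on the common face. Going around an edge returns us to the original drawing, because $\theta$ never changes on that edge. As $\lift M$ is simply connected, all the drawings can be selected consistently. Uniqueness follows from \eqref{eq:theta} and connectedness.
\end{proof}

Fix $\theta$ and the corresponding drawings. An element $g\in\pi_1(M)$ preserves colours and corners, so $\theta\circ g$ is $\theta$ or $\theta+2$. Set $\chi(g)=1$ or $\chi(g)=-1$, respectively.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\begin{scope}[scale=0.6]
\coordinate (W) at (-2,-1); \coordinate (E) at (2,1);
\coordinate (S) at (1,-2); \coordinate (N) at (-1,2);
\draw[red,thick,dashed] (W)--(E);
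\draw[red,thick] (W)--(N) (S)--(E);
\draw[blue,thick] (W)--(S) (N)--(E) (S)--(N);
\node[left] at (W) {$W$}; \node[right] at (E) {$E$};
\node[below] at (S) {$S$}; \node[above] at (N) {$N$};
\end{scope}
\begin{scope}[shift={(3.3,-0.7)}]
\draw[gray] (-0.5,0)--(6,0) node[right,black] {$P_i$};
\draw[gray] (-0.5,1.4)--(6,1.4) node[right,black] {$P_{i+1}$};
\draw[->] (0,0)--(0.7,1.4);
\draw[->] (1.6,0)--(0.7,1.4);
\draw[->] (2.8,0)--(0.7,1.4);
\draw[->] (2.8,0)--(4.8,1.4);
\draw[->] (5.5,0)--(4.8,1.4);
\draw[->] (2.8,0)--(5.5,0);
\draw[->] (4.8,1.4)--(3.6,1.4);
\draw[->] (3.6,1.4)--(0.7,1.4);
\draw[->,ultra thick] (0,0)--(1.6,0);
\draw[->,ultra thick] (1.6,0)--(2.8,0);
\draw[->,ultra thick] (2.8,0)--(3.6,1.4);
\node[below] at (0,0) {$a$}; \node[above] at (3.6,1.4) {$b$};
\end{scope}
\end{tikzpicture}
\caption{Left: a drawing of a tetrahedron. Right: a ladder, traversed from left to right. The peak of each triangle is its rightmost vertex. The bold path is the one used in Lemma~\ref{lem:detour}.}
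\label{fig}
\end{figure}

\subsection{Ladders}
The link $L_v$ of a cusp $v$ is a triangulated plane. Its vertices are the arrows at $v$, and its edges are the corners at $v$, directed as above. Its triangles come from the tetrahedra at $v$.

Each triangle has edges $a\to u$, $u\to b$ and $a\to b$, where $u$ is the $\pi$-edge. Call $u$ the \emph{peak} and $a\to b$ the \emph{base}. Since $a$ and $b$ have different colours,
\[
\angle(a,u)+\angle(u,b)=1=\angle(a,b).
\]
As $L_v$ is simply connected, there is therefore an integer-valued \emph{height} function $h$ on the arrows at $v$ with
\[
h(b)=h(a)+\angle(a,b)\quad\text{for every corner } a\to b.
\]
At each cusp, we choose the additive constant so that $h\equiv\theta \pmod 4$.

The next lemma is the ladder decomposition of \cite[\S 2]{FG}. We include a proof in order to fix the directions.

\begin{lemma}\label{lem:ladders}
For each $i\in\Z$, the vertices of $L_v$ at height $i$ span a line $P_i$. The lines $P_i$ and $P_{i+1}$ bound a strip $\Lambda_i$ with no interior vertices. This strip can be traversed so that each triangle is entered through its base. For this direction of travel, the edges of $P_i$ point forwards and those of $P_{i+1}$ point backwards.
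\end{lemma}

\begin{proof}
Call the edges of angle $1$ \emph{rungs}. A triangle has two rungs: its base, and a rung through its peak, which we call its \emph{exit}. Both sweep out the same coordinate direction. This direction is horizontal if the peak is a bottom edge, and vertical if it is a top edge. So two triangles that share a rung have peaks of the same kind. The rung lies in a top face of one of the two tetrahedra and in a bottom face of the other, so it contains exactly one of the two peaks. Thus it is the exit of one triangle and the base of the other.

Glue the triangles along rungs only. We obtain \emph{ladders}: sequences of triangles, each entered through its base $a\to b$ and adding its peak $u$ as a new vertex. A ladder meets just two heights, say $i$ and $i+1$. If $h(u)=i$, the new edge of angle $0$ is $a\to u$, and it points forwards. Otherwise it is $u\to b$, and it points backwards. Every vertex of $L_v$ has finite valence and, being a peak, meets an edge of angle $0$. So a ladder cannot turn about one vertex forever. Each ladder is therefore a strip or an annulus, with one side at each of its heights.

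A vertex $u$ is a peak exactly twice, once as a top edge and once as a bottom edge. The two directions swept out are the two that bound the quadrant of $u$. So $u$ occurs exactly twice on the sides of ladders: once opposite the height $h(u)-1$, and once opposite the height $h(u)+1$. Hence $L_v$ is a chain of ladders glued side to side, one for each $i\in\Z$. If one were an annulus then all would be, and $L_v$ would not be a plane.
\end{proof}

\subsection{Tight paths}
A \emph{path} is a finite edge path in $K$. Repeated visits to a cusp count as different vertices of the path. If a path arrives at an interior vertex along $\bar a$ and leaves along $b$, its \emph{winding} there is $h(b)-h(a)$. Reversing a path negates its windings. A path is \emph{tight} if all of its windings have absolute value at least $2$.

\begin{lemma}\label{lem:detour}
Suppose that a path $\gamma$ has winding $w\in\{0,1\}$ at a vertex $v$, and does not backtrack there. After possibly reversing $\gamma$ when $w=0$, we can replace its two edges at $v$ by a path $\delta$ so that:
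\begin{enumerate}
\item the winding is $-2$ at each interior vertex of $\delta$;
\item if $w=0$, the winding drops by one at both ends of $\delta$;
\item if $w=1$, it drops by one at one end of $\delta$ and is unchanged at the other.
\end{enumerate}
Here an end of $\delta$ that is also an end of $\gamma$ has no winding to change.
\end{lemma}

\begin{proof}
Say $\gamma$ arrives along $\bar a$ and leaves along $b$. A directed path from $a$ to $b$ in $L_v$ gives a fan of faces $(v,x_{j-1},x_j)$ for $j=1,\dots,k$, with vertices listed counterclockwise. Let $\delta$ be the rim $x_0,\dots,x_k$ of the fan, and let $\alpha_j$ be the total angle of the fan at $x_j$. In the $j$th face, the corner at $x_{j-1}$ runs from the rim to the spoke, and the corner at $x_j$ runs from the spoke to the rim. So $\delta$ has winding $-\alpha_j$ at $x_j$ for $0<j<k$, and the replacement lowers the windings at $x_0$ and $x_k$ by $\alpha_0$ and $\alpha_k$. It remains to choose the fan. Put $i=h(a)$.

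Suppose that $w=0$. After reversing $\gamma$ if necessary, the directed line $P_i$ leads from $a$ to $b$. Each face of this fan has angle $0$ at $v$, hence angle $1$ at its other two corners. So $(\alpha_j)=(1,2,\dots,2,1)$.

Suppose that $w=1$. Order the vertices of $\Lambda_i$ by when they appear as peaks, and assume first that $b$ appears after $a$. The exit of the triangle of $\Lambda_i$ with peak $b$ is a rung $a'\to b$, where $a'$ is the latest vertex of $P_i$ so far. Follow $P_i$ from $a$ to $a'$, and then take this rung. The last face of the fan has angle $1$ at $v$. It also has angle $1$ at $x_{k-1}$, since $b$ is a $\pi$-edge of the tetrahedron in question, and so two equatorial edges meet there. Its angle at $x_k$ is therefore $0$, and $(\alpha_j)=(1,2,\dots,2,0)$.

If $a$ appears after $b$, take the exit $a\to b'$ of the triangle of $\Lambda_i$ with peak $a$, and then follow $P_{i+1}$ back to $b$. In the same way, $(\alpha_j)=(0,2,\dots,2,1)$.
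\end{proof}

\begin{prop}\label{prop:tight}
Any two cusps are joined by a tight path.
\end{prop}

\begin{proof}
Call a path \emph{almost tight} if one winding is $\pm1$ and all others have absolute value at least $2$. We claim that the ends of such a path are joined by a tight path. Reverse it if necessary so that the exceptional winding is $1$, and apply Lemma~\ref{lem:detour} there. The result is tight unless a winding drops from $2$ to $1$. In that case it is almost tight, again with exceptional winding $1$, and it has fewer positive windings than before. So repeating the move proves the claim.

Since $K$ is connected, it now suffices to tighten a path made of a tight path followed by one more edge. If the winding at the junction is nonzero, the path is tight or almost tight. If the path backtracks there, delete its last two edges. Otherwise apply Lemma~\ref{lem:detour} with $w=0$. One end of $\delta$ is an end of the path, so at most one of the remaining windings changes, and it changes by one. The result is tight or almost tight.
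\end{proof}

\section{Ordering the cusps}\label{sec:order}

We define the rise of a path and bound it on closed paths. Together with Proposition~\ref{prop:tight}, this gives the order.

\subsection{The rise of a path}
For an arrow $a$, put
\[
\ell(a)=\lfloor h(a)/2\rfloor \qquad\text{and}\qquad s(a)=(-1)^{\ell(a)}.
\]
The arrows at $v$ with $\ell=j$ span the ladder $\Lambda_{2j}$. Since $h\equiv\theta\pmod 4$, the sign $s(a)$ is $1$ if $a$ points into the eastern half-plane and $-1$ if it points into the western one. In particular, $s(\bar a)=-s(a)$.

Reorder $\Z$ by listing the even numbers upwards and then the odd numbers downwards:
\[
\cdots\prec-2\prec0\prec2\prec\cdots\quad\cdots\prec3\prec1\prec-1\prec\cdots.
\]
Adding an even number preserves $\prec$, and adding an odd number reverses it. For arrows $a$ and $b$ at the same cusp, let
\[
\tau(a,b)=\begin{cases}\phantom{-}1 & \text{if } \ell(a)\prec\ell(b),\\ -1&\text{otherwise.}\end{cases}
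\]
Note that a tie, $\ell(a)=\ell(b)$, counts as $-1$. The \emph{rise} of a path $\gamma=e_1\cdots e_n$ with $n\geq1$ is the odd integer
\[
\rho(\gamma)=\sum_{i=1}^{n}s(e_i)+\sum_{i=1}^{n-1}\tau(\bar e_i,e_{i+1}).
\]
If $\gamma$ is closed, we also put $\rho^\circ(\gamma)=\rho(\gamma)+\tau(\bar e_n,e_1)$. This does not depend on the starting point.

\subsection{Closed paths}
A \emph{diagram} for a closed path $\gamma$ is a finite contractible planar complex, mapped cell by cell to the two-skeleton of $K$, whose boundary walk maps to $\gamma$. Van Kampen's lemma \cite[Chapter V, \S 1]{LS} says that if $\gamma$ can be contracted by crossing $F$ faces, then it has a diagram with at most $F$ triangles. We also use Euler's formula: a triangulated disk with $n$ boundary vertices and $k$ interior vertices has
\begin{equation}\label{eq:euler}
F=2k+n-2
\end{equation}
triangles.

Call a corner $a\to b$ \emph{middle} if $s(a)\neq s(b)$. Each face has exactly one middle corner, at the vertex that is neither westmost nor eastmost. At the other two corners $\ell(a)=\ell(b)$, because these integers have the same parity and differ by at most one. For a vertex $x$ of a diagram, let $\mu(x)$ be the number of middle corners at $x$.

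\begin{lemma}\label{lem:interior}
Let $D$ be a diagram for $\gamma$ with as few triangles as possible. Then $\mu(x)\geq2$ at every interior vertex $x$ of $D$.
\end{lemma}

\begin{proof}
The number $\mu(x)$ counts the changes of $s$ around $x$, so it is even. Suppose that it is zero. Then $s$ is constant around $x$, so no edge at $x$ is a loop. Let $d$ be the valence of $x$, and let $v$ be its image in $K$. Since $\ell$ is also constant around $x$, the corners at $x$ form a closed path of length $d$ in a single ladder of $L_v$.

This path can be contracted in the ladder by crossing fewer than $d$ triangles. Indeed, cut it at repeated vertices into backtracks and simple loops. The ladder is a strip without interior vertices, so by \eqref{eq:euler} a simple loop of length $n$ encloses $n-2$ triangles.

Each simplex of $L_v$ comes from a simplex of $K$ at $v$; send it to the side of that simplex opposite $v$. This turns our contraction into a contraction of the boundary of the star of $x$ across fewer than $d$ faces. Using it in place of the $d$ triangles at $x$ contradicts the minimality of $D$.
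\end{proof}

\begin{prop}\label{prop:closed}
Every closed path $\gamma$ of positive length has $\rho^\circ(\gamma)\leq-2$.
\end{prop}

\begin{proof}
We induct on the length $n$. Suppose first that $\gamma$, read cyclically, visits some cusp twice, contributing the terms $\tau(a,b)$ and $\tau(a',b')$. Cut it there into two shorter closed paths $\gamma_1$ and $\gamma_2$. Then
\[
\rho^\circ(\gamma)-\rho^\circ(\gamma_1)-\rho^\circ(\gamma_2)=\tau(a,b)+\tau(a',b')-\tau(a',b)-\tau(a,b').
\]
The right side is even. It cannot be $4$, since that would give $\ell(a)\prec\ell(b)\preceq\ell(a')\prec\ell(b')\preceq\ell(a)$. So $\rho^\circ(\gamma)\leq-2-2+2=-2$.

A backtrack $e\bar e$ has $\rho^\circ=-2$, so we may now assume that $\gamma$ is a simple loop. Since $K$ is simply connected, $\gamma$ has a diagram. Let $D$ be one with as few triangles as possible. It is a disk, because $\gamma$ is simple.

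Share each term $s(e_i)$ equally between the two ends of $e_i$. If $\gamma$ arrives at a boundary vertex $x$ along $\bar a$ and leaves along $b$, then $x$ contributes
\[
c(x)=\tau(a,b)+\tfrac12\bigl(s(b)-s(a)\bigr)
\]
to $\rho^\circ(\gamma)$. The corners of $D$ at $x$ connect $a$ to $b$, so there are three possibilities.
\begin{itemize}
\item If $\mu(x)=0$, then $\ell(a)=\ell(b)$ and $c(x)=-1$.
\item If $\mu(x)$ is odd, then $s(a)\neq s(b)$. Even numbers precede odd ones, so $c(x)=0$.
\item If $\mu(x)$ is even and positive, then $s(a)=s(b)$ and $c(x)\leq1$.
\end{itemize}
In each case $c(x)\leq\mu(x)-1$. Say $D$ has $F$ triangles and $k$ interior vertices. It has $F$ middle corners in all, and at least $2k$ of them are at interior vertices by Lemma~\ref{lem:interior}. By \eqref{eq:euler},
\[
\rho^\circ(\gamma)\leq\sum_{x\in\partial D}\bigl(\mu(x)-1\bigr)\leq F-2k-n=-2.\qedhere
\]
\end{proof}

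\subsection{From rises to orders and branchings}

\begin{thm}[Hall]\label{thm:order}
If $M$ has a veering triangulation, then the cusps of $\lift M$ have a total order that each element of $\pi_1(M)$ either preserves or reverses.
\end{thm}

\begin{proof}
Put $p<q$ if there is a path $\gamma$ of positive length from $p$ to $q$ with $\rho(\gamma)\geq1$.

The relation is transitive because $\rho(\gamma\gamma')\geq\rho(\gamma)+\rho(\gamma')-1$. It is irreflexive because a closed path has $\rho\leq\rho^\circ+1\leq-1$, by Proposition~\ref{prop:closed}. Given $p\neq q$, Proposition~\ref{prop:tight} provides a tight path $\gamma$ from $p$ to $q$. A tight path has no ties, so $\rho(\gamma^{-1})=-\rho(\gamma)$. As $\rho(\gamma)$ is odd, either $p<q$ or $q<p$. Thus $<$ is a total order.

Let $g\in\pi_1(M)$. On the arrows at any one cusp, $h\circ g-h$ is constant. If $\chi(g)=1$, this constant is $0$ modulo $4$, so $g$ shifts $\ell$ by an even number. Then $g$ preserves $s$ and $\tau$, and hence $<$. If $\chi(g)=-1$, the constant is $2$ modulo $4$, so $g$ shifts $\ell$ by an odd number. Then $s(ga)=s(\bar a)$ and $\tau(ga,gb)=\tau(b,a)$. It follows that $\rho(g\gamma^{-1})=\rho(\gamma)$ for every path $\gamma$, and so $g$ reverses $<$.
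\end{proof}

\begin{thm}[Hall]\label{thm:main}
If $M$ has a veering triangulation, then all essential ideal triangulations of $M$ are branchable.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:branch} to the order of Theorem~\ref{thm:order}.
\end{proof}

We end with the edge-orientable case. A branching singles out a \emph{long} edge in each face, namely the edge opposite the middle vertex. One of the two \emph{veering branched surfaces} of $\V$ is defined by the following rule \cite[\S 2.2]{Hall}. In a bottom face of a tetrahedron, the bottom edge is long. In a top face, the equatorial edge with the colour of the top edge is long. Exchanging top and bottom defines the other. The triangulation is \emph{edge-orientable} if these branched surfaces are coorientable.

\begin{cor}[Hall]\label{cor:orientable}
Let $\V$ be edge-orientable, and orient its edges by a coorientation of either veering branched surface. Then $\Delta$ has a $\pi_1(M)$-invariant total order in which every edge of $K$ points to its greater end. In particular, every essential ideal triangulation of $M$ has a coorientable branching.
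\end{cor}

\begin{proof}
In the drawings, the first rule selects the edge joining the westmost and eastmost vertices of each face. So the two coorientations of the lifted branched surface direct all edges eastwards or all edges westwards. Since they descend to $M$, the character $\chi$ is trivial, and the order above is invariant. An eastward arrow has rise $1$, so this order or its reverse is as required.

The second rule selects the edge joining the southmost and northmost vertices. For this rule, use $\ell(a)=\lfloor(h(a)-1)/2\rfloor$ throughout this section. The proofs are unchanged, with north in place of east and $\Lambda_{2j+1}$ in place of $\Lambda_{2j}$. The last claim follows from Lemma~\ref{lem:branch}.
\end{proof}

\end{document}
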